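# Chern–Simons theory on rational homology spheres and Gopakumar–Vafa integrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the large $N$ free energy of $U(N)$ Chern–Simons theory on an arbitrary rational homology sphere $M$ has the multiple cover structure of a closed topological string. For an integral homology sphere, it is the value at a point of a resummed Gopakumar–Vafa series with integer BPS numbers. For every $M$ and every prime $\ell\nmid|H_1(M)|$, it satisfies the $\ell$-adic form of Gopakumar–Vafa integrality in all genera. We deduce Kummer congruences for the planar free energy. For integral homology spheres we also obtain an exact, $\ell$-adically convergent genus expansion of the Witten–Reshetikhin–Turaev invariants at roots of unity of prime power order. The same method proves Ooguri–Vafa integrality for null-homologous knots in $M$.

## 1. Overview

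Gopakumar and Vafa [GV1] identified the large $N$ expansion of $U(N)$ Chern–Simons theory on $S^3$ with the closed topological string on the resolved conifold. In their study of lens spaces, Brini, Griguolo, Seminara and Tanzini [BGST] recorded the expectation that such a duality exists for rational homology spheres in general. They posed the following question.

**Open problem** ([BGST]). *For which 3-manifolds $M$ is the quantum invariant the all-genus Gromov–Witten potential of an algebraic threefold, reached from $T^*M$ by a geometric transition?*

Work on this question has been confined to spherical manifolds: the lens spaces $L(p,1)$ [AKMV, HOY] and the ADE quotients of $S^3$ [BB]. See [FLM] for recent progress on the closed string side in type D. For a general $M$, a hyperbolic one for instance, there is no candidate threefold. The one general result we know of is that each term of the genus expansion converges near zero coupling [GLM].

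The most distinctive property of a Gromov–Witten potential can, however, be tested without the threefold. Put
$$q=e^{\hbar},\qquad a=e^t,\qquad \{n\}=q^{n/2}-q^{-n/2},\qquad z=\{1\}.$$
Apart from constant maps, the potential of a Calabi–Yau threefold has the form
$$F=\sum_{g,\beta}n_{g,\beta}\sum_{n\ge1}\frac{\{n\}^{2g-2}}{n}\,Q^{n\beta} \tag{1.1}$$
with *integers* $n_{g,\beta}$ [GV2, IP]. Let $\psi_n$ multiply $\hbar$ and $t$ by $n$, and raise formal variables such as $Q$ to the $n$-th power. For a prime $\ell$ set
$$\mathcal D_\ell=1-\ell^{-1}\psi_\ell .$$

**Proposition 1** (cf. [KSV]). *The rational numbers $n_{g,\beta}$ in (1.1) are integers if and only if $\mathcal D_\ell F\in z^{-2}\mathbb Z_\ell[[z^2]][[Q]]$ for every prime $\ell$.*

Now let $M$ be a rational homology sphere. Let $\tau_N(M)\in1+\hbar\mathbb Q[[\hbar]]$ be its perturbative invariant [Oht, Le], normalised to have constant term 1. This is the $\mathfrak{sl}_N$, or equivalently $\mathfrak{gl}_N$, evaluation of the LMO invariant [KLO]. With $t=N\hbar$, the free energy is
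$$F_M=\log\tau_N(M)=\sum_{g\ge0}\hbar^{2g-2}F_g(t),\qquad F_g\in\mathbb Q[[t]].$$
It is an expansion at $a=1$, so BPS numbers cannot be read off from it. We show that it nevertheless has the structure (1.1).

**Theorem 2.** *Let $M$ be an integral homology sphere, presented by $\pm1$ surgery on an algebraically split link with $k$ components. Write $y=(\xi_1,\xi_1',\dots,\xi_k,\xi_k')$. There are integers $n_{g,d,\beta}$, of which finitely many are nonzero for each $\beta\in\mathbb N^{2k}\setminus0$, such that the series*
$$\sum_{g,d,\beta}n_{g,d,\beta}\sum_{n\ge1}\frac{\{n\}^{2g-2}}{n}\,a^{nd}y^{n\beta}$$
*has the following two properties.*

1. *Its coefficients in $t$ and $\hbar$ are rational functions of $y$, with poles only where a coordinate equals 1.*
2. *Its value at any point with $\xi_i\xi_i'=1$ and $\xi_i\ne1$ for all $i$ is $F_M$.*

The series depends on the surgery presentation. Our main result is the intrinsic statement, which is the criterion of Proposition 1 at $a=1$. Put
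$$\mathcal I_\ell=z^{-2}\mathbb Z_\ell[[z^2,a-1]],$$
and let $\log_\ell$ be the $\ell$-adic logarithm.

**Theorem 3.** *Let $M$ be any rational homology sphere and $\ell$ a prime not dividing $|H_1(M)|$. Then*
$$\Phi_\ell(M):=\mathcal D_\ell F_M-\frac12\Big(1-\frac1\ell\Big)\log_\ell|H_1(M)|\;\frac{t^2}{\hbar^2}$$
*belongs to $\mathcal I_\ell$. That is, $\Phi_\ell(M)=\sum_{g\ge0}z^{2g-2}G_g(a)$ with $G_g\in\mathbb Z_\ell[[a-1]]$.*

The second term restores the one-loop factor $|H_1(M)|^{-N^2/2}$, which our normalisation removed.

**Corollary 4.** *Put $\kappa_s=F_0^{(s)}(0)$, and let $\ell\nmid|H_1(M)|$. There is a $\mathbb Z_\ell$-valued measure on $\mathbb Z_\ell$ whose $s$-th moment is $(1-\ell^{s-3})\kappa_s$ for all $s\ge3$. Hence*
$$(1-\ell^{s-3})\kappa_s\equiv(1-\ell^{s'-3})\kappa_{s'}\pmod{\ell^r}$$
*whenever $s\equiv s'\pmod{(\ell-1)\ell^{r-1}}$ and $s,s'\ge\max(3,r)$.*

For $L(p,1)$ one has $\kappa_s=(p^{2-s}-1)B_{s-2}/(s-2)$ for even $s\geq 4$, and these are Kummer's congruences for Bernoulli numbers. The corollary thus attaches an analogue of the Kubota–Leopoldt zeta function to every $M$. The value $\kappa_4=(p^{-2}-1)/12$ also shows that the hypothesis on $\ell$ is needed.

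The authors of [BGST] suggested that the duality should ultimately concern the full invariant, summed over flat connections. For an integral homology sphere, Habiro and Lê [HL] constructed a function $J_N(q)$ on roots of unity. It equals the $SU(N)$ Witten–Reshetikhin–Turaev invariant wherever the latter is defined. The genus expansion computes it exactly.

**Theorem 5.** *Let $M$ be an integral homology sphere and $\zeta$ a root of unity of order $m=\ell^r$. Put $\zeta_j=\zeta^{\ell^j}$. For every $N$,*
$$\log_\ell J_N(\zeta)=\sum_{j=0}^{r-1}\frac1{\ell^{j}}\sum_{g\ge0}\big(\zeta_j-2+\zeta_j^{-1}\big)^{g-1}\,G_g\big(\zeta_j^N\big),$$
*where the sum converges $\ell$-adically. Moreover, with $t=N\hbar$,*
$$\log\frac{J_N(\zeta e^\hbar)}{J_N(\zeta)}=\frac{F_0(mt)}{m^3\hbar^2}+E(t,\hbar),$$
*where $E$ is a power series that depends on $N$ only through $N\bmod m$.*

In Section 3.4 we prove the corresponding statement for knots in $M$ (Theorem 9).

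Earlier arithmetic results on $\tau_N$ are at fixed $N$. They include integrality [HL] and congruences among the first coefficients [LW]. Fixed-$N$ integrality shows that the numbers in Corollary 4 are $\ell$-integral, but it does not directly give congruences between them.

Our main input is the Labastida–Mariño–Ooguri–Vafa (LMOV) theorem for links in $S^3$ [OV, LMV], proved in [LP]; see also [LPZ]. In Section 2 we cap off the Wilson loops of a link with discs and annuli, and show that the result has the form (1.1). In Section 3 we show that this series resums to rational functions, and that at special points the caps perform Dehn surgery.

Several of the tools have antecedents.

- That two quantum dilogarithms multiply to a Gaussian is Jacobi's triple product. Surgery through theta functions appears in [GPPV].
- Applying $\mathcal D_\ell$ to a generating series and then specialising it $\ell$-adically goes back to Coleman's work on polylogarithms. It is used for Nahm sums in [GSWZ].
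- Lemma 2 is a version of a result of Mellit [Mel], and Lemma 3 is a version of a lemma of Ohtsuki [Oht].

We do not construct an algebraic threefold, so the problem in its literal form remains open. What we prove, for all rational homology spheres, is the multiple cover structure and integrality expected of a dual threefold.

## 2. The string side: links capped by discs and annuli

### 2.1. Multiple cover series

We work with power series in formal variables, which may include infinite alphabets $X=(x_1,x_2,\dots)$. The operator $\psi_n$ raises all of them to the $n$-th power. We write $p_n$ for power sums and $s_\lambda$ for Schur functions. The symbol $s_\lambda[X/z]$ means $s_\lambda$ with $p_n$ replaced by $p_n(X)/\{n\}$.

For $h$ without constant term in the formal variables, put $\operatorname{Exp}h=\exp\sum_{n\ge1}\psi_nh/n$. Let $\operatorname{Log}$ be the inverse of $\operatorname{Exp}$.

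**Definition 1.** A series is *of BPS type* if it equals $\operatorname{Exp}(f/z^2)$, where each coefficient of $f$ lies in $\mathbb Z[z^2,a^{\pm1/2}]$.

If $Z=\operatorname{Exp}h$, then by Möbius inversion
$$\mathcal D_\ell\log Z=\sum_{\ell\nmid n}\frac{\psi_nh}{n},\qquad h=\sum_{\ell\nmid n}\frac{\mu(n)}{n}\,\psi_n\mathcal D_\ell\log Z. \tag{2.1}$$
The quotient $\{n\}^2/z^2$ is an integer polynomial in $z^2$ with constant term $n^2$. So for $\ell\nmid n$, the operator $\psi_n/n$ preserves $z^{-2}\mathbb Z_\ell[[z^2]]$ and $\mathcal I_\ell$. This proves Proposition 1, and also the following.

**Lemma 1.** *The coefficients of $\operatorname{Log}Z$ lie in $\mathcal I_\ell$ if and only if those of $\mathcal D_\ell\log Z$ do.* $\square$

From now on, $L=K_1\cup\dots\cup K_k$ is an oriented link in $S^3$ with all framings and all linking numbers zero. We write $O$ for the unlink with $k$ components.

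Let $H_{\lambda_1\dots\lambda_k}(L)$ be the coloured HOMFLYPT invariants of $L$. They are normalised so that the unknot gives $s_\lambda$ evaluated at $p_n=(a^{n/2}-a^{-n/2})/\{n\}$. The skein relation shows that
$$H_{\lambda_1\dots\lambda_k}(L)\in a^{\sum|\lambda_i|/2}\,\mathbb Q(q^{1/2})[a^{\pm1}]. \tag{2.2}$$

**Proposition 6** (LMOV; [LP], [LPZ]). *The series $\sum H_{\lambda_1\dots\lambda_k}(L)\prod_is_{\lambda_i}[X_i/z]$ is of BPS type.*

In the usual formulation, the plethystic logarithm is multiplied by the inverse of a matrix with entries $\sum_\nu\chi_\lambda(\nu)\chi_{\lambda'}(\nu)\prod_j\{\nu_j\}/z_\nu$. The substitution $X\mapsto X/z$ performs the same operation.

### 2.2. Discs and annuli

Let $U_i$ stand for the holonomy along $K_i$. For a polynomial $W$ in the $p_n(U_i)$ and $p_n(U_i^{-1})$, define $\langle W\rangle_L$ by linearity and the following rule. A factor $s_\lambda(U_i)s_\nu(U_i^{-1})$ means two oppositely oriented parallel copies of $K_i$, coloured by $\lambda$ and $\nu$.

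At $a=q^N$, this is the $U_q(\mathfrak{gl}_N)$ invariant of $L$ coloured by the virtual representation with character $W$. By the Cauchy identity, the series in Proposition 6 equals
$$\Big\langle\exp\sum_{i,n}\frac{p_n(X_i)\,p_n(U_i)}{n\{n\}}\Big\rangle_L . \tag{2.3}$$

**Lemma 2.** *Let $Z$ be of BPS type and symmetric in each of two alphabets $X,Y$. Let $\eta$ be a new variable. Then the following series is of BPS type:*
$$Z'=\exp\Big(-\sum_{n\ge1}n\,\eta^n\{n\}^2\,\frac{\partial^2}{\partial p_n(X)\,\partial p_n(Y)}\Big)Z\,\Big|_{X=Y=0}.$$

**Proof.** Write $Z=\operatorname{Exp}(f/z^2)$. The part of $f$ of bidegree $(i,j)$ in $(X,Y)$ is the Frobenius characteristic of a virtual character $\chi_{ij}$ of $S_i\times S_j$. Its coefficients are series in the remaining variables over $\mathbb Z[z^2,a^{\pm1/2}]$.

We apply the equivariant Wick formula of Getzler and Kapranov [GK, §8], in its form for directed graphs:
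$$\operatorname{Log}Z'=\sum_G\frac1{|\operatorname{Aut}G|}\sum_{\sigma\in\operatorname{Aut}G}\chi_G(\sigma)\,\frac{\prod_{e}\big(-\eta^{|e|}\{|e|\}^2\big)}{\prod_{v}\{|v|\}^2}. \tag{2.4}$$
Here $G$ runs over connected directed graphs. The indices $e$ and $v$ run over the cycles of $\sigma$ on edges and on vertices, of lengths $|e|$ and $|v|$. A vertex with $i$ outgoing and $j$ incoming half-edges carries $\chi_{ij}$. Finally,
$$\chi_G(\sigma)=\prod_v\psi_{|v|}\,\chi_v(\sigma^{|v|})$$
is the character of the tensor product over all vertices. It is a virtual character of $\operatorname{Aut}G$, whose coefficients are series over $\mathbb Z[q^{\pm1},a^{\pm1/2}]$.

The automorphism $\sigma$ acts on the cellular chains of $G$ by permutation matrices. It acts trivially on $H_0(G)$, which has rank one. Therefore
$$\frac{\prod_e(1-q^{|e|})}{\prod_v(1-q^{|v|})}=\frac{\det(1-q\sigma\mid H_1(G))}{1-q}.$$
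Since $\{n\}^2=-(1-q^n)(1-q^{-n})$, the summand of (2.4) multiplied by $z^2$ is
$$\pm\,\eta^{\#\text{edges}}\operatorname{sgn}(\sigma|_{\text{vertices}})\,\chi_G(\sigma)\,\det(1-q\sigma\mid H_1(G))\,\det(1-q^{-1}\sigma\mid H_1(G)),$$
where the sign depends only on $G$.

This is again a virtual character, so its average over $\operatorname{Aut}G$ has integer coefficients. It is invariant under $q\mapsto q^{-1}$, so the average is a polynomial in $z^2$ coefficientwise. Only finitely many graphs contribute to each power of $\eta$. $\square$

Fix integers $c_i$ and odd integers $b_i\ge1$, for $1\le i\le k$. Let $y$ denote the collection of variables $\xi_i$, $\xi_i'$ and $\eta_{ij}$, where $1\le j\le(b_i-1)/2$. Define $W=\prod_iW_i$ by
$$\log W_i=c_i\sum_{n\ge1}\frac{a^{n/2}\xi_i^n\,p_n(U_i)+a^{-n/2}\xi_i'^{\,n}\,p_n(U_i^{-1})}{n\{n\}}-\sum_j\sum_{n\ge1}\frac{\eta_{ij}^n}{n}\,p_n(U_i)\,p_n(U_i^{-1}). \tag{2.5}$$
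The first sum is the contribution of two discs with opposite boundaries on $K_i$, each with multiplicity $c_i$. The second is the contribution of annuli.

**Proposition 7.** *The series $\langle W\rangle_L$ is of BPS type and involves only integer powers of $a$.*

**Proof.** Replace each $K_i$ by $(b_i+1)/2$ pairs of oppositely oriented parallel copies. All framings and linking numbers are still zero, so Proposition 6 applies to the new link.

In (2.3), the operator $n\{n\}\,\partial/\partial p_n(X)$ inserts $p_n(U)$. Applying Lemma 2 to $(b_i-1)/2$ of the pairs therefore produces the second sum in (2.5).

On the remaining pair, substitute
$$p_n(X)=c_i\,a^{n/2}\xi_i^n,\qquad p_n(Y)=c_i\,a^{-n/2}\xi_i'^{\,n}.$$
This commutes with every $\psi_n$ and sends Schur functions to polynomials with integer coefficients. So it preserves BPS type, and it produces the first sum in (2.5).

The last assertion follows from (2.2). Each annulus adds an even number of boxes, and each box coming from a disc carries a factor $a^{\pm1/2}$. $\square$

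We shall study the difference
$$\mathcal F=\log\langle W\rangle_L-\log\langle W\rangle_O=\sum_{g,j\ge0}r_{g,j}(y)\,\hbar^{2g-2}t^j,\qquad r_{g,j}\in\mathbb Q[[y]]. \tag{2.6}$$
By Proposition 7 it has the form (1.1), with integer BPS numbers and $Q=(a,y)$.

**Remark 1.** Ekholm and Shende [ES] identify the coloured HOMFLYPT generating function of a link with a count of holomorphic curves in the resolved conifold, with boundary on the conormal Lagrangian. So the series in Theorem 2 is a difference of two all-genus open Gromov–Witten potentials, with specialised open moduli. We do not use this.

## 3. The Chern–Simons side: surgery and the free energy

### 3.1. The surgery formula

We denote by $L(p,1)$ the result of $p$-surgery on the unknot, for $p$ of either sign.

**Lemma 3.** *Suppose $\ell\nmid|H_1(M)|$. There is a connected sum $M'$ of lens spaces $L(n_j,1)$, with $\ell\nmid n_j$, such that $M\#M'$ is obtained by integral surgery on an algebraically split link. The surgery coefficients are then prime to $\ell$.*

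**Proof.** Two nondegenerate symmetric integer matrices with isomorphic linking forms become congruent after adding blocks $\pm1$ [Dur]. These operations are realised by Kirby moves. So it suffices to argue with linking forms.

Write $\langle b/n\rangle$ for the form on $\mathbb Z/n$ in which the generator has self-linking $b/n$. Call a form *good* if, after adding forms $\langle1/n\rangle$ with $\ell\nmid n$, it becomes a sum of such forms. If two of $\alpha$, $\beta$ and $\alpha\oplus\beta$ are good, so is the third.

Consider $\langle b/n\rangle$ with $0<b<n$ and $\ell\nmid n$. One of $b$ and $b-n$ is prime to $\ell$, so we may assume $0<|b|<n$ and $\ell\nmid b$. Since
$$\langle1/(bn)\rangle\cong\langle b/n\rangle\oplus\langle n/b\rangle,$$
induction on the order shows that $\langle b/n\rangle$ is good.

Every linking form is a sum of cyclic forms and of forms on groups $(\mathbb Z/2^j)^2$. The latter become sums of cyclic forms after adding $\langle1/2^j\rangle$ [KK], and they occur only if $\ell$ is odd. So the linking form of $M$ is good. $\square$

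Fix $N$. Let $\rho$ be the Weyl vector, and for $u\in\mathbb C^N$ put
$$\Delta(u)=\prod_{r<s}2\sinh\frac{u_r-u_s}2,\qquad \operatorname{Tr}u^m=\sum_ru_r^m.$$
We use two facts from [Le, §2].

**(A)** At $a=q^N$ one has $H_{\lambda_1\dots\lambda_k}(L)=J_L(\lambda_1+\rho,\dots,\lambda_k+\rho)$, for partitions with at most $N$ rows. Here $J_L(x_1,\dots,x_k)$ is a power series in $\hbar$ whose coefficients are polynomials in $x_i\in\mathbb C^N$. They are antisymmetric in the entries of each $x_i$, and invariant under translating $x_i$ along $(1,\dots,1)$. The coefficient of $\hbar^n$ has total degree at most $3n/2+kN(N-1)/2$.

**(B)** If $M$ is obtained by surgery on $L$ with nonzero integer coefficients $p_i$, then
$$\tau_N(M)=\prod_i\tau_N(L(p_i,1))\cdot\frac{\mathbb E\big[J_L(x)\prod_i\Delta(\hbar x_i)\big]}{\mathbb E\big[J_O(x)\prod_i\Delta(\hbar x_i)\big]}. \tag{3.1}$$
Here the $x_i$ are independent formal Gaussian vectors, with $\mathbb E[e^{x_i\cdot v}]=e^{-|v|^2/(2p_i\hbar)}$. The invariant is multiplicative under connected sum. For some rational number $\gamma_p$,
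$$\tau_N(L(p,1))=e^{\gamma_p(N^3-N)\hbar}\prod_{r<s}\frac{p\,\sinh((s-r)\hbar/2p)}{\sinh((s-r)\hbar/2)}. \tag{3.2}$$

Write $U_i=e^{u_i}$. For a product $V$ of characters, Weyl's character formula and the antisymmetry of $J_L$ give
$$\langle V\rangle_L=\frac1{N!^{\,k}}\;J_L(\partial_{u_1},\dots,\partial_{u_k})\Big[V\prod_i\Delta(u_i)\Big]_{u=0}. \tag{3.3}$$
We use (3.3) to extend $\langle\,\cdot\,\rangle_L$ to symmetric power series in the $u_i$. Give $\hbar$ weight 3 and the entries of the $u_i$ weight 2. By (A), the extension has two properties.

1. A term of weight $w$ contributes only to powers $\hbar^n$ with $3n\ge w$.
2. Multiples of $\operatorname{Tr}u_i$ are sent to zero.

Suppose $\omega$ has only terms of positive weight, with finitely many of each weight. Then, by property 1, $\langle e^\omega\rangle_L$ is a well-defined power series in $\hbar$ with constant term 1.

This applies to
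$$V_{c,b}=\prod_i\Big[e^{-c_i\operatorname{Tr}u_i^2/2\hbar}\prod_{r<s}\frac{\sinh(b_i(u_{i,r}-u_{i,s})/2)}{b_i\sinh((u_{i,r}-u_{i,s})/2)}\Big],$$
where $c_i$ and $b_i$ are now indeterminates. We obtain a series
$$R_N(c,b)=\log\langle V_{c,b}\rangle_L-\log\langle V_{c,b}\rangle_O\ \in\ \hbar\,\mathbb Q[c,b][[\hbar]].$$

**Lemma 4.** *In the situation of (B),*
$$\log\tau_N(M)=\sum_i\log\tau_N(L(p_i,1))+R_N(c,b)\big|_{c_i=b_i=1/p_i}.$$

**Proof.** For a polynomial $P$ and a permutation $w$,
$$\mathbb E\big[P(x)\,e^{\hbar\,w\rho\cdot x}\big]=P(\partial_u)\,e^{-|u+\hbar w\rho|^2/2p\hbar}\Big|_{u=0}.$$
Summing over $w$ with signs gives
$$\mathbb E[P(x)\Delta(\hbar x)]=q^{-|\rho|^2/2p}\,P(\partial_u)\Big[e^{-|u|^2/2p\hbar}\,\Delta(-u/p)\Big]_{u=0}.$$
Comparing with (3.3), the numerator of (3.1) is $\langle V_{c,b}\rangle_L$ at $c_i=b_i=1/p_i$, up to a factor independent of $L$. That factor cancels against the denominator. $\square$

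### 3.2. Resummation

Return to integers $c_i$ and odd integers $b_i\ge1$. Let $\mathcal P\subset\mathbb Q[[y]]$ be the $\mathbb Q$-algebra generated by the series $1/(1-v)$, where $v$ runs over the variables in $y$. It contains $\sum_{n\ge1}n^sv^n$ for every $s\ge0$.

**Definition 2.** A point $y$ is *balanced* if the following hold for every $i$:

- $\xi_i\xi_i'=1$ and $\xi_i\neq1$;
- the $\eta_{ij}$ and their inverses are exactly the nontrivial $b_i$-th roots of unity.

**Proposition 8.** *Each coefficient $r_{g,j}$ in (2.6) lies in $\mathcal P$. At every balanced point and for every $N$, the value of $\mathcal F$ at $t=N\hbar$ is $R_N(c,b)$.*

**Proof.** Set $t=N\hbar$ and $U_i=e^{u_i}$ in (2.5), and expand in $u_i$. Dropping the index $i$, we get
$$\log W=A+B\operatorname{Tr}u+\omega,$$
where $A$ and $B$ do not depend on $u$, and
$$\omega=c\sum_{m\ge2}\frac{\operatorname{Tr}u^m}{m!}\sum_{n\ge1}\big(\xi^nw_m(n)+\xi'^{\,n}w_m(-n)\big)+\sum_j\sum_{r,s}\log\frac{1-\eta_je^{u_r-u_s}}{1-\eta_j}, \tag{3.4}$$
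$$w_m(n)=\frac{n^{m-1}e^{nN\hbar/2}}{2\sinh(n\hbar/2)}.$$

For $m\ge2$ we have $w_m\in\hbar^{-1}\mathbb Q[n][[\hbar]]$. So the coefficients of $\omega$ lie in $\mathcal P$. All its terms have positive weight, the lowest being $\operatorname{Tr}u^2/\hbar$.

By property 2, the terms $B_i\operatorname{Tr}u_i$ do not affect $\langle W\rangle_L$. The scalars $A_i$ do not depend on the link and cancel in (2.6). These manipulations are valid for each monomial in $y$ separately, where the order of the pole in $\hbar$ is bounded. Hence
$$\mathcal F\big|_{t=N\hbar}=\log\big\langle e^{\sum\omega_i}\big\rangle_L-\log\big\langle e^{\sum\omega_i}\big\rangle_O\ \in\ \hbar\,\mathcal P[[\hbar]]. \tag{3.5}$$

The coefficient of $\hbar^n$ on the left is
$$\sum_{2g-2+j=n}r_{g,j}N^j,$$
a polynomial in $N$ of degree at most $n+2$. It takes values in the vector space $\mathcal P$ for all $N\ge1$. By Lagrange interpolation, its coefficients $r_{g,j}$ lie in $\mathcal P$.

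Now evaluate (3.4) at a balanced point. For every polynomial $w$, there is an identity of rational functions
$$\sum_{n\ge1}\xi^nw(n)+\sum_{n\ge1}\xi^{-n}w(-n)=-w(0).$$
It is immediate for $w=1$, and follows for $w=n^s$ by applying $(\xi\partial_\xi)^s$. Since $w_2(0)=1/\hbar$ and $w_m(0)=0$ for $m>2$, the first part of $\omega$ becomes $-c\operatorname{Tr}u^2/2\hbar$.

For the second part, the terms with $r=s$ vanish. Pair the terms $(r,s)$ and $(s,r)$, and use
$$\prod_j\frac{(1-\eta_jx)(1-\eta_jx^{-1})}{(1-\eta_j)^2}=x^{-(b-1)/2}\prod_{\eta^b=1,\ \eta\ne1}\frac{1-\eta x}{1-\eta}=\frac{x^{b/2}-x^{-b/2}}{b\,(x^{1/2}-x^{-1/2})}.$$
Thus $e^{\sum\omega_i}=V_{c,b}$, and (3.5) becomes $R_N(c,b)$. $\square$

**Proof of Theorem 2.** Take $c_i=p_i=\pm1$ and $b_i=1$, so that there are no annuli. By Proposition 7, $\mathcal F$ is a series of the stated form. We have $L(\pm1,1)=S^3$, and $V_{c,b}$ is even in each $b_i$. So Lemma 4 gives $\log\tau_N(M)=R_N(c,b)$ for every $N$. Proposition 8 completes the proof. $\square$

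### 3.3. The congruences

**Lemma 5.** *There is a series $R(c,b)\in\hbar^{-2}\mathbb Q[c,b][[t,\hbar^2]]$ that specialises to $R_N(c,b)$ at $t=N\hbar$, for every $N$. For $c_i\in\mathbb Z_\ell$ and $b_i\in\mathbb Z_\ell^\times$, one has $\mathcal D_\ell R(c,b)\in\mathcal I_\ell$.*

**Proof.** Let $S$ be the set of $(c,b)$ with $c_i\in\mathbb Z$ and with $b_i$ odd, positive and prime to $\ell$. It is Zariski dense, and it is dense in $\mathbb Z_\ell^k\times(\mathbb Z_\ell^\times)^k$.

For $(c,b)\in S$, Proposition 8 shows that the coefficient of $\hbar^n$ in $R_N(c,b)$ is a polynomial in $N$. It has degree at most $n+2$ and the parity of $n$. Interpolate from $N=1,\dots,n+3$. The interpolating polynomial has coefficients in $\mathbb Q[c,b]$. By Zariski density it has the right parity and gives the right value for all $N$ and all $(c,b)$. This defines $R$. For $(c,b)\in S$, it is the value of $\mathcal F$ at any balanced point.

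Fix $(c,b)\in S$, and let $\varphi(y)$ be the coefficient of $z^{2g-2}(a-1)^j$ in $\mathcal D_\ell\mathcal F$. It is a finite rational linear combination of the functions $r_{g',j'}(y)$ and $r_{g',j'}(y^\ell)$. So, for some $e$ and some polynomial $P$ over $\mathbb Q$,
$$\varphi(y)=\frac{P(y)}{\prod_v(1-v^\ell)^e},$$
where $v$ runs over the variables in $y$. By Proposition 7 and Lemma 1, the Taylor coefficients of $\varphi$ at $y=0$ are $\ell$-integral. Multiplying by the denominator, we see that the coefficients of $P$ are $\ell$-integral.

Choose a balanced point $y$ at which the $\xi_i$ are roots of unity of order prime to $\ell$. All its coordinates $v$ are then nontrivial roots of unity of order prime to $\ell$. This has two consequences.

- Each $1-v^\ell$ is a unit at the primes above $\ell$, so $\varphi(y)$ is $\ell$-integral.
- The point $y^\ell$ is also balanced, so $\varphi(y)$ is the coefficient of $z^{2g-2}(a-1)^j$ in $\mathcal D_\ell R(c,b)$.

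That coefficient is a polynomial in $(c,b)$, and we have shown that it maps $S$ into $\mathbb Z_\ell$. By continuity it maps the $\ell$-adic closure of $S$ into $\mathbb Z_\ell$. $\square$

**Lemma 6.** *Theorem 3 holds for $L(p,1)$.*

**Proof.** We use Coleman's construction of the Kubota–Leopoldt measure [Col]. Put $b=1/p\in\mathbb Z_\ell^\times$ and
$$\Theta(x)=x^{(1-b)/2}\,\frac{x^b-1}{x-1}\in\mathbb Z_\ell[[x-1]]^\times .$$
Since $\Theta(x)^\ell\equiv\Theta(x^\ell)\pmod\ell$, the series $\log_\ell\Theta(x)-\ell^{-1}\log_\ell\Theta(x^\ell)$ lies in $\mathbb Z_\ell[[x-1]]$. It therefore equals $\int x^v\,d\nu(v)$ for a $\mathbb Z_\ell$-valued measure $\nu$ on $\mathbb Z_\ell$.

The identity $\prod_{\epsilon^\ell=1}\Theta(\epsilon x)=\pm\Theta(x^\ell)$ shows that $\nu$ is supported on $\mathbb Z_\ell^\times$. The identity $\Theta(x^{-1})=\Theta(x)$ shows that $\nu$ is even.

By (3.2),
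$$F_{L(p,1)}-\frac{N^2}2\log_\ell|p|=\gamma_p\Big(\frac{t^3}{\hbar^2}-t\Big)+\frac12\sum_{r,s=1}^N\log_\ell\Theta(q^{r-s}).$$
The operator $\psi_\ell$ fixes $N=t/\hbar$, and $\mathcal D_\ell$ kills $t^3/\hbar^2$ and $t$. Hence
$$\Phi_\ell(L(p,1))=\frac12\int_{\mathbb Z_\ell^\times}\frac{a^v-2+a^{-v}}{q^v-2+q^{-v}}\,d\nu(v).$$
For a unit $v$, the denominator is $z^2$ times a unit of $\mathbb Z_\ell[[z^2]]$. So the integrand lies in $\mathcal I_\ell$. The factor $\frac12$ is removed by integrating over an open and closed fundamental domain for $v\mapsto-v$. $\square$

**Proof of Theorem 3.** The series $\Phi_\ell$ is additive under connected sum. By Lemmas 3 and 6, we may therefore assume that $M$ is obtained by surgery on $L$ with coefficients $p_i$ prime to $\ell$. Then $|H_1(M)|=\prod|p_i|$, and Lemma 4 gives
$$\Phi_\ell(M)=\sum_i\Phi_\ell(L(p_i,1))+\mathcal D_\ell R(c,b)\big|_{c_i=b_i=1/p_i}.$$
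Every term lies in $\mathcal I_\ell$, by Lemmas 5 and 6. $\square$

**Proof of Corollary 4.** The series $G_0\in\mathbb Z_\ell[[a-1]]$ equals $\int a^v\,d\nu(v)$ for a $\mathbb Z_\ell$-valued measure $\nu$. For $s\ge3$, the coefficient of $t^s/s!$ in $G_0(e^t)$ is $(1-\ell^{s-3})\kappa_s$. Under the stated conditions on $s$ and $s'$, we have $v^s\equiv v^{s'}\pmod{\ell^r}$ for all $v\in\mathbb Z_\ell$. $\square$

### 3.4. Roots of unity and knots

**Proof of Theorem 5.** By [HL], $J_N$ is an element of $\varprojlim_n\mathbb Z[q]/\big((1-q)\cdots(1-q^n)\big)$. Its Taylor series at $q=1$ is $\tau_N(M)\in1+(q-1)\mathbb Z[[q-1]]$.

On the $\ell$-adic disc $|q-1|<1$, the products $(1-q)\cdots(1-q^n)$ tend to zero, uniformly on smaller discs. So this Taylor series defines an analytic function $T$ on the disc, whose expansion at $\zeta$ is that of $J_N$.

Regard $\Phi_\ell$ as a function of $(q,a)$. As formal series in $q-1$,
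$$\log T(q)-\ell^{-1}\log T(q^\ell)=\Phi_\ell(q,q^N).$$
By Theorem 3, both sides converge on the disc after multiplication by $z^2$. Iterating the identity gives
$$\log_\ell T(q)=\frac1m\log_\ell T(q^m)+\sum_{j=0}^{r-1}\ell^{-j}\,\Phi_\ell\big(q^{\ell^j},q^{N\ell^j}\big).$$
Setting $q=\zeta$ and using $T(1)=1$ proves the first formula.

Now set $q=\zeta e^\hbar$. The first term on the right is
$$\frac1m\sum_g(m\hbar)^{2g-2}F_g(mt).$$
The others are $\ell^{-j}\Phi_\ell(\zeta_je^{\ell^j\hbar},\zeta_j^Ne^{\ell^jt})$. Since $\zeta_j\ne1$, they are power series in $t$ and $\hbar$. They depend on $N$ only through $N\bmod m$. $\square$

Finally, let $K\subset M$ be a null-homologous knot with its Seifert framing. Let $H_\lambda(M,K)$ be the $\mathfrak{gl}_N$ evaluation, with colour $\lambda$, of the Kontsevich–LMO invariant of the pair, divided by that of $M$ [BGRT]. It is unchanged by taking a connected sum away from $K$.

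Choose a presentation as in Lemma 3. Since $K$ is null-homologous, we can slide it over $L$ until all framings and linking numbers of $L\cup K$ vanish. Then
$$H_\lambda(M,K)=\frac{\mathbb E\big[J_{L\cup K}(x,\lambda+\rho)\prod_i\Delta(\hbar x_i)\big]}{\mathbb E\big[J_L(x)\prod_i\Delta(\hbar x_i)\big]}.$$

**Theorem 9.** *The coefficients of $\operatorname{Log}\sum_\lambda a^{|\lambda|/2}H_\lambda(M,K)\,s_\lambda[X/z]$ lie in $z^{-2}\,\mathbb Z\big[1/|H_1(M)|\big][[z^2,a-1]]$.*

**Proof.** Fix $\ell\nmid|H_1(M)|$ and a presentation adapted to $\ell$. Let $Z$ be the sum in the statement, and put
$$\Psi=\sum_\lambda a^{|\lambda|/2}s_\lambda[X/z]\,s_\lambda(U_K).$$
The computation in Lemma 4 gives
$$Z=\frac{\langle V_{c,b}\Psi\rangle_{L\cup K}}{\langle V_{c,b}\rangle_L}\qquad\text{at } c_i=b_i=1/p_i.$$

Replace (2.6) by
$$\mathcal F=\log\langle W\Psi\rangle_{L\cup K}-\log\langle W\rangle_L .$$
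Both brackets are of BPS type, with integer powers of $a$. This follows from the proof of Proposition 7, leaving the alphabet of $K$ unspecialised apart from the factor $a^{1/2}$.

Each coefficient of $\Psi$ in $X$ is a character with coefficients in $\mathbb Q((\hbar))$. So (3.5) holds for each monomial in $X$, with $\mathcal P((\hbar))$ in place of $\hbar\mathcal P[[\hbar]]$. The rest of the proof of Proposition 8, and the proof of Lemma 5, now apply to each monomial in $X$ without change.

Hence the coefficients of $\mathcal D_\ell\log Z$ lie in $\mathcal I_\ell$. By Lemma 1, so do those of $\operatorname{Log}Z$. Their coefficients in $z^2$ and $a-1$ are rational numbers independent of $\ell$, which proves the claim. $\square$

## Appendix A. The Poincaré sphere

This appendix is a check, and is not used above. For an integral homology sphere, write $F_0=\sum_{s\ge3}e_st^s$. Expand
$$G_0=\sum_s(1-\ell^{s-3})\,e_s\log^sa$$
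to order $(a-1)^6$, and let $\ell$ vary. Theorem 3 then gives
$$e_4\in\mathbb Z,\qquad e_5\in\mathbb Z,\qquad e_6-\frac{e_4}6+\frac{e_5}2\in\mathbb Z. \tag{A.1}$$

For the Poincaré sphere, $\tau_N$ is given independently by a matrix integral [Mar]. Put
$$\alpha_j=\frac{B_{2j}}{2j\,(2j)!}\big(15^{2j}+10^{2j}+6^{2j}-30^{2j}\big),\qquad w=\frac t{30},\qquad v=\frac w{1-2\alpha_1w}.$$
Planar perturbation theory gives, for one orientation and up to a multiple of $t$,
$$\frac{F_0}{t^2}=-\frac12\log(1-2\alpha_1w)+5\alpha_2v^2+35\alpha_3v^3+(294\alpha_4+102\alpha_2^2)\,v^4-\frac{t^2}{288}+\frac{t^4}{86400}+O(t^5).$$
The two terms displayed in $t$ come from dividing by the partition function of $S^3$. Expanding, we find
$$e_4=2,\qquad e_5=-10,\qquad e_6=\frac{199}3.$$
The last expression in (A.1) equals $61$, as the theorem requires.
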